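# Systems of difference equations on edges and their potentials with values in an arbitrary Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bond systems attached to the quadrirational maps $F_I,\dots,F_V$ are known to have a three-dimensional space of scalar potentials. We find all their potentials with values in an arbitrary complex Lie group. Each is a homomorphic image of finitely many jets, in the spectral parameter, of one $3\times3$ Lax matrix. The scalar ones come from the singular conics of a pencil. For constant lattice parameters we then allow dependence on any finite number of edges, and prove that nothing new appears modulo the centre of the structure group. In particular every irreducible Lax pair, of any size and any order, is up to gauge and a scalar factor a tensor product of symmetric powers of the standard $2\times2$ pair.

## 1. Introduction

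Take the involution

$$F_V:\qquad U=v+\frac{p-q}{u-v},\qquad V=u+\frac{p-q}{u-v},$$

and impose it on every square of $\mathbb Z^2$, with $u,v,U,V$ on the bottom, left, top and right edges. For any solution of this *bond system* the equations

$$\psi_1+\psi=u,\qquad \psi_2+\psi=v \tag{1.1}$$

are compatible, where subscripts denote shifts. They define a scalar potential $\psi$ on the vertices. One may replace $(u,v)$ in (1.1) by $(u^2+p,\,v^2+q)$ or by $(u^3+3pu,\,v^3+3qv)$. Kassotakis and Nieszporski [1] showed that, together with constants, these span all the possibilities. They obtained a three-dimensional space for each map of the $F$-list of [2] and of the related $cH$-list.

The same system also has potentials whose steps do not commute. For every $\mu\neq p,q$ the equations

$$\psi_1=u+\frac{\mu-p}{\psi-u},\qquad \psi_2=v+\frac{\mu-q}{\psi-v} \tag{1.2}$$

are compatible. So we ask for all compatible systems

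$$\psi_1=L\psi,\qquad \psi_2=M\psi$$

with $L,M$ in a Lie group $G$. The scalar potentials are the case $G=\mathbb C$, the extension to fractional linear steps is proposed at the end of [1], and $G=GL_d$ gives Lax pairs. We answer the question for every $G$ when each step depends on the variable of its own edge (Theorems 3.1 and 5.1). When the steps depend on finitely many edges and the parameters are constant, we answer it modulo a central factor (Theorem 6.1).

Gyotoku [3] has explained the scalar result by Bol's bound on the rank of a planar 4-web, which concerns commuting values only. Particular Lax matrices of these maps were constructed by Suris and Veselov [4] and by Kassotakis, Kouloukas and Nieszporski [5]. Hay [6] surveyed discrete $2\times2$ Lax pairs with one separable term in each entry.

For differential equations, the search for all Lax pairs goes back to Wahlquist and Estabrook [7], whose idea of reducing it to commutation relations we follow. Roelofs and Martini [8] carried it out for the Landau–Lifshitz equation. Igonin and Manno [9] treated zero-curvature representations of all orders, up to nilpotent ideals, and Igonin [10] gave criteria for lowering the order of differential-difference Lax pairs. We know of no earlier classification of this kind for the lattice systems considered here.

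Section 2 describes the maps by pencils of conics. The classification on one square is stated in Section 3 and proved in Section 4. Section 5 transfers it to the lattice, and Section 6 treats higher order. Section 7 specializes to scalar, fractional linear and linear potentials, and Section 8 lists what remains open.

## 2. Involutive maps

### 2.1 Pencils of conics

Let $Q_\lambda=Q_0+\lambda R$ be a pencil of symmetric $3\times3$ matrices, with $Q_\infty=R$. We write $Q_\lambda(w)=w^TQ_\lambda w$, and $\Gamma_\lambda$ for the conic $Q_\lambda(w)=0$. Throughout, $p\neq q$ and the conics $\Gamma_p,\Gamma_q$ are smooth. Table 1 gives a parametrization $X(u)$ of $\Gamma_p$ and the polynomial $m(u)=R(X(u))$. Replacing $(u,p)$ by $(v,q)$ gives $Y(v)$ and $n(v)$.

**Table 1.** The pencils of the $F$-list.

| Map | $Q_\lambda(w)$ | $X(u)=(w_0,w_1,w_2)$ | $m(u)$ |
|---|---|---|---|
| $F_I$ | $\lambda w_1(w_1-w_0)-w_2(w_2-w_0)$ | $(u^2-p,\ u-p,\ u(u-p))$ | $u(u-1)(p-u)$ |
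| $F_{II}$ | $\lambda w_1(w_1-w_0)-w_0w_2$ | $(1,\ u,\ pu(u-1))$ | $u(u-1)$ |
| $F_{III}$ | $\lambda w_1^2-w_0w_2$ | $(1,\ u,\ pu^2)$ | $u^2$ |
| $F_{IV}$ | $w_1^2+\lambda w_0w_1-w_0w_2$ | $(1,\ u,\ u^2+pu)$ | $u$ |
| $F_V$ | $w_1^2+\lambda w_0^2-w_0w_2$ | $(1,\ u,\ u^2+p)$ | $1$ |

By [2], the five maps are given by one construction: the line through $X(u)$ and $Y(v)$ meets $\Gamma_p$ again at $X(U)$ and $\Gamma_q$ again at $Y(V)$. We call $(u,v,U,V)\in\mathbb C^4$ *regular* if these four points are distinct. Then $m$ and $n$ do not vanish at them, and any two of the four variables are local coordinates on the space of lines.

### 2.2 Half-turns

Put

$$\sigma_u=\frac{2XX^TQ_\lambda}{(\lambda-p)\,m(u)}-1,\qquad X=X(u). \tag{2.1}$$

Define $\sigma_U$ in the same way, and $\sigma_v,\sigma_V$ with $Y,q,n$. Since $Q_\lambda(X)=(\lambda-p)m(u)$, the matrix $\sigma_u$ is the half-turn about $X$ for the form $Q_\lambda$. It is an involution of determinant 1, regular for all $\lambda\ne p$ including $\infty$. It exchanges the two points of $\Gamma_\lambda$ on a line through $X$. It is the $3\times3$ form of the Lax matrix of [4]:

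$$\sigma_U\sigma_v=\sigma_V\sigma_u. \tag{2.2}$$

To check (2.2), take $\lambda$ generic. The four half-turns equal $-1$ on the orthogonal complement of the plane spanned by $X$ and $Y$. On this plane choose coordinates with $Q_\lambda=z_1z_2$ and $R=\alpha z_1^2+\beta z_1z_2+\gamma z_2^2$. The half-turn about a vector with $z_1/z_2=\tau$ is $(z_1,z_2)\mapsto(\tau z_2,z_1/\tau)$. Hence (2.2) says $\tau_u\tau_U=\tau_v\tau_V$, and both sides equal $\gamma/\alpha$.

For $a\in\mathbb C^3$ let $\iota(a)$ be the matrix of $w\mapsto a\times Q_\lambda w$. Put $\xi(u)=2X'\times X$ and $\eta(v)=2Y'\times Y$. Then

$$[\iota(a),\iota(b)]=\iota\big(Q_\lambda(a\times b)\big),\qquad \sigma_u\iota(a)\sigma_u=\iota(\sigma_u^Ta),\qquad \sigma_u^{-1}\partial_u\sigma_u=\frac{\iota(\xi)}{(\lambda-p)m(u)}. \tag{2.3}$$

The first two formulas are standard properties of the vector product. The third follows from $\sigma_u^{-1}\partial_u\sigma_u=2(XX'^T-X'X^T)Q_\lambda/Q_\lambda(X)$.

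The components of $X$, and also those of $\xi$, form a basis of the polynomials of degree at most 2. As $Q_pX$ is orthogonal to $X$ and $X'$, there are nonzero constants $c,\tilde c$ with

$$Q_pX=c\,\xi,\qquad Q_qY=\tilde c\,\eta. \tag{2.4}$$

## 3. Group valued invariants with separated variables

Let $G$ be a finite-dimensional complex Lie group with Lie algebra $\mathfrak g$. Fix a regular quadruple as base point, and mark values there by a superscript $0$. We look for holomorphic $G$-valued germs of one variable such that

$$A(U)\,B(v)=C(V)\,D(u). \tag{3.1}$$

For $G=\mathbb C$ this is the functional equation solved in [1]. After multiplication by constants we may assume that $A,B,C,D$ equal 1 at the base point. Such a solution is called *normalized*.

For $\mu\in\mathbb CP^1$, let $\mathfrak l_\mu$ be the space of holomorphic germs $f(\lambda)\in\mathbb C^3$ at $\mu$, required to vanish at $\mu$ if $\mu=\infty$. It is a Lie algebra under

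$$[f,g]=Q_\lambda(f\times g). \tag{3.2}$$

We identify $f$ with the matrix function $\iota(f)$. Since $\det Q_\lambda\not\equiv0$, their orders of vanishing differ by a bounded amount.

A *spectral datum* is a family $\varphi$ of homomorphisms $\varphi_\mu:\mathfrak l_\mu\to\mathfrak g$ such that:

- each $\varphi_\mu$ kills the germs that vanish to sufficiently high order;
- the *support* $\{\mu:\varphi_\mu\ne0\}$ is finite;
- the images of different $\varphi_\mu$ commute.

Thus $\varphi=\sum\varphi_\mu$ is a homomorphism from a finite-dimensional Lie algebra of jets of matrices at the support. It integrates to a homomorphism $\Phi$ of local groups. In particular $\Phi(S)$ is defined for every matrix function $S(u;\lambda)$ that equals 1 at $u^0$ and has $S^{-1}\partial_uS\in\mathfrak l_\mu$ for all $\mu$ in the support.

**Theorem 3.1.** *For each map of Table 1, the normalized solutions of (3.1) are in bijection with the spectral data whose support avoids $p$ and $q$. The bijection is*

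$$D=\Phi(\sigma_u^0\sigma_u),\quad B=\Phi(\sigma_v^0\sigma_v),\quad A=\Phi(\sigma_v^0\sigma_U^0\sigma_U\sigma_v^0),\quad C=\Phi(\sigma_u^0\sigma_V^0\sigma_V\sigma_u^0). \tag{3.3}$$

*A datum whose support avoids $p$ is determined by $D$ alone.*

We make two comments. First, we assume neither rationality, nor a spectral parameter, nor any relation among the four functions. Second, (3.1) is insensitive to separate changes of the four variables, so the $cH$-list of [1] is covered too.

## 4. Finding the invariants with separated variables

By (2.2) and (2.3), the functions (3.3) are well defined and solve (3.1). We prove the converse.

### 4.1 A differential equation

For a solution of (3.1) put $x(u)=m(u)D^{-1}D'$ and $y(v)=n(v)B^{-1}B'$.

**Lemma 4.1.** *With $h=-2c\,X(u)\cdot\eta(v)$ and $\tilde h=-2\tilde c\,Y(v)\cdot\xi(u)$,*

$$(p-q)[x,y]=h\,x'-h_u\,x+\tilde h\,y'-\tilde h_v\,y. \tag{4.1}$$

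*Moreover, $x$ and $y$ are polynomials of degree at most 2.*

*Proof.* Define vector fields on the space of lines by $\partial_1V=0$, $\partial_1u=m(u)$ and $\partial_2U=0$, $\partial_2v=n(v)$. They form a frame, so $[\partial_1,\partial_2]=\alpha\partial_1+\beta\partial_2$. For $g=AB=CD$ we have $g^{-1}\partial_1g=x$ and $g^{-1}\partial_2g=y$. The Maurer–Cartan equation gives

$$[x,y]=(\partial_2u)\,x'-(\partial_1v)\,y'+\alpha x+\beta y .$$

The four coefficients depend neither on $G$ nor on the solution, so we may read them off from the solution (2.2). There $x=\xi/(\lambda-p)$ and $y=\eta/(\lambda-q)$, and $x,x',y,y'$ are linearly independent functions of $\lambda$. Partial fractions give

$$(p-q)[x,y]=\frac{Q_p(\xi\times\eta)}{\lambda-p}+\frac{Q_q(\eta\times\xi)}{\lambda-q}.$$

Now $\xi\times\eta=2(X'\cdot\eta)X-2(X\cdot\eta)X'$, so $Q_p(\xi\times\eta)=h\xi'-h_u\xi$ by (2.4). The second term is symmetric to the first. This proves (4.1).

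Let $E$ be the finite-dimensional space spanned by $1,u,u^2$ and the components of $x(u)$. For fixed $v$, the components of $[x,y]$ and of $\tilde hy'-\tilde h_vy$ lie in $E$. So $E$ is stable under $f\mapsto hf'-h_uf$, which is the bracket of the vector fields $h\partial_u$ and $f\partial_u$. As $v$ varies, the $h(\cdot,v)$ span all polynomials of degree at most 2. Hence $E$ is a module over $\mathfrak{sl}_2=\langle\partial_u,u\partial_u,u^2\partial_u\rangle$.

Every irreducible summand of $E$ contains a nonzero vector killed by $\partial_u$, that is, a constant. So $E$ is irreducible, and $E=\langle1,u,u^2\rangle$. The same argument applies to $y$. ∎

Thus $D^{-1}D'=(b_0+b_1u+b_2u^2)/m(u)$ with $b_i\in\mathfrak g$. This is the non-commutative form of the differential equation found in [1].

There are unique linear maps $a\mapsto x_a$ and $b\mapsto y_b$ from $\mathbb C^3$ to $\mathfrak g$ with $x(u)=x_{\xi(u)}$ and $y(v)=y_{\eta(v)}$. Equation (4.1) becomes

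$$[x_a,y_b]=x_{[a,b]_1}+y_{[a,b]_2},\qquad [a,b]_1=\frac{Q_p(a\times b)}{p-q},\quad [a,b]_2=\frac{Q_q(a\times b)}{q-p}. \tag{4.2}$$

Each of the two brackets makes $\mathbb C^3$ a copy of $\mathfrak{sl}_2$.

### 4.2 The commutation relations

Let $\mathfrak L$ be the Lie algebra, with bracket (3.2), of rational $\mathbb C^3$-valued functions that have poles only at $p,q$ and vanish at $\infty$. Algebras of this type are known from the Landau–Lifshitz and chiral field equations [8, 11]. The elements $a/(\lambda-p)$ and $b/(\lambda-q)$ satisfy (4.2).

The relations (4.2) prescribe no bracket between two $x$'s or between two $y$'s. The next result shows that finite dimension forces all the remaining relations of $\mathfrak L$.

**Proposition 4.2.** *Let $x_a,y_b$ satisfy (4.2) in a finite-dimensional Lie algebra $\mathfrak g$. Then there is a spectral datum $\varphi$, with support avoiding $p,q$, such that $x_a=\varphi\big(a/(\lambda-p)\big)$ and $y_b=\varphi\big(b/(\lambda-q)\big)$.*

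*Proof.* Put $s=(\lambda-p)/(\lambda-q)$. Multiplication by $\lambda-q$ identifies $\mathfrak L$ with $\mathbb C^3[s,s^{-1}]$, with bracket $[\ ,\ ]_1+s[\ ,\ ]_2$. The elements above become $a/s$ and $b$.

Let $\mathfrak F\subset\mathfrak g\oplus\mathfrak L$ be generated by the pairs $(x_a,a/s)$ and $(y_b,b)$, which we again call $x_a$ and $y_b$. They satisfy (4.2), and the projection $\pi:\mathfrak F\to\mathfrak L$ has finite-dimensional kernel. Steps 1–3 show that $\pi$ is an isomorphism.

*Step 1: the kernel splits.* Let $\mathfrak X$ and $\mathfrak Y$ be the subalgebras generated by the $x_a$ and by the $y_b$. Let $\mathfrak X^j$ be spanned by the brackets of at most $j$ elements $x_a$. Both brackets on $\mathbb C^3$ are simple, so

$$\pi(\mathfrak X^j)=s^{-1}\mathbb C^3+\dots+s^{-j}\mathbb C^3,\qquad \pi(\mathfrak Y)=\mathbb C^3[s].$$

By (4.2), the Jacobi identity and induction on $j$, for $w\in\mathfrak X^j$ we have

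$$[y_b,w]=\delta_bw+y_{b'}\qquad\text{with }\delta_bw\in\mathfrak X^j,\ b'\in\mathbb C^3. \tag{4.3}$$

Applying $\pi$ shows that this decomposition is unique. The symmetric statement holds with $x$ and $y$ exchanged. Hence $\mathfrak F=\mathfrak X+\mathfrak Y$, and $\ker\pi$ is the sum of its intersections with $\mathfrak X$ and with $\mathfrak Y$. By the symmetry $p\leftrightarrow q$ it suffices to prove that $K=\mathfrak X\cap\ker\pi$ is zero. For $w\in K$, applying $\pi$ to (4.3) gives $b'=0$ and $\delta_bw\in K$. So $K$ is an ideal of $\mathfrak F$.

The $\delta_b$ induce derivations of the graded algebra $\operatorname{gr}\mathfrak X=\bigoplus\mathfrak X^j/\mathfrak X^{j-1}$. This algebra is generated in degree one, where $\delta_bx_a=x_{[b,a]_1}$. Hence the $\delta_b$ give an action of $\mathfrak s=(\mathbb C^3,[\ ,\ ]_1)$ on it.

Suppose $K\neq0$, and let $\nu\ge2$ be least with $K^\nu=K\cap\mathfrak X^\nu\neq0$. Taking the leading term of $\pi$ gives a surjective $\mathfrak s$-equivariant homomorphism

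$$\operatorname{gr}\mathfrak X\to\mathfrak s\otimes s^{-1}\mathbb C[s^{-1}].$$

It is bijective in degrees below $\nu$ and has kernel $K^\nu$ in degree $\nu$.

*Step 2: $\mathfrak s$ acts trivially on $K^\nu$.* As $K$ is a finite-dimensional ideal, its centralizer $Z$ is an ideal of finite codimension in $\mathfrak F$. So there is $w\in Z\cap\mathfrak Y$ with $\pi(w)\ne0$. Choose it so that the order $k$ of $\pi(w)$ at $s=0$ is least.

If $k\geq1$, then $\pi([x_a,w])$ is a polynomial, so $[x_a,w]\in Z\cap\mathfrak Y$ by the symmetric form of (4.3). For suitable $a$ its image has order $k-1$, because $\mathfrak s$ has no centre. Therefore $k=0$.

On $K^\nu$ we have $\operatorname{ad}y_b=\delta_b$. So $\mathfrak Y$ acts there through the homomorphism $\mathfrak Y\to\mathfrak s$, $w\mapsto\pi(w)|_{s=0}$. Thus a nonzero element of $\mathfrak s$ acts as zero on $K^\nu$. Since $\mathfrak s$ is simple, all of it does.

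*Step 3: $K^\nu=0$.* This is an elementary case of the homology computations of [12]. By complete reducibility there is an equivariant projection $\varepsilon$ of the degree $\nu$ part of $\operatorname{gr}\mathfrak X$ onto $K^\nu$. For $i<\nu$, let $a^{(i)}$ be the element that corresponds to $as^{-i}$. By Step 2 and invariance,

$$\varepsilon[a^{(i)},b^{(\nu-i)}]=\langle a,b\rangle\,c_i,\qquad c_i\in K^\nu,$$

where $\langle\ ,\ \rangle$ is the Killing form of $\mathfrak s$. Antisymmetry gives $c_{\nu-i}=-c_i$. The Jacobi identity then gives $c_{i+j}=c_i+c_j$ for $i+j<\nu$. So $c_i=ic_1$ and $\nu c_1=0$. Thus $\varepsilon$ kills all brackets. These span the degree $\nu$ part, so $K^\nu=0$, a contradiction.

*Step 4: finitely many jets.* Composing $\pi^{-1}$ with the projection to $\mathfrak g$ gives a homomorphism $\varphi:\mathfrak L\to\mathfrak g$ with the required values. Its kernel has finite codimension, so it contains $f\mathbb C^3$ for some nonzero $f\in\mathbb C[s^{\pm1}]$. Being an ideal, it contains

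$$[f\mathbb C^3,\mathfrak L]=f\,(Q_p-sQ_q)\mathfrak L\ \supset\ f_1\mathfrak L,\qquad f_1=f\det(Q_p-sQ_q).$$

By the Chinese remainder theorem, $\mathfrak L/f_1\mathfrak L$ is a direct sum of jet quotients of finitely many $\mathfrak l_\mu$, $\mu\neq p,q$. So $\varphi$ is a spectral datum. ∎

*End of the proof of Theorem 3.1.* By Proposition 4.2 and (2.3), $D^{-1}D'=\varphi(\sigma_u^{-1}\partial_u\sigma_u)$, and likewise for $B$. So $D$ and $B$ are given by (3.3). Let $\tilde A,\tilde C$ be the other two functions in (3.3). Then $\tilde AA^{-1}(U)=\tilde CC^{-1}(V)$. Since $U$ and $V$ are independent, both sides equal 1.

Finally, $D$ determines $\varphi$ on the algebra generated by the $a/(\lambda-p)$. This algebra consists of all elements of $\mathfrak L$ with no pole at $q$, and these realize arbitrary jets at finitely many points other than $p$. So $D$ determines the datum. ∎

## 5. Difference equations

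Place a variable $u_e$ and a parameter $p_e$ on each edge $e$ of $\mathbb Z^\nu$, $\nu\geq2$. Opposite edges of a square carry equal parameters, and adjacent edges carry different ones. Let $\Sigma$ be the set of parameters; their conics are assumed smooth. Imposing a map of Table 1 on each square gives the systems $I_I,\dots,I_V$ of [1].

Fix a base solution that is regular on every square. An *edge potential* is a family of $G$-valued germs $L_e(u_e)$ at the base solution, inverted when $e$ is reversed, that satisfies (3.1) on each square. Equivalently, the equations

$$\psi_{P'}=L_e\,\psi_P,\qquad e=(P,P'), \tag{5.1}$$

are compatible. The function $L_e$ may differ from edge to edge. A change $\psi_P\mapsto g_P\psi_P$ with constants $g_P$ makes the potential *normalized*, that is, $L_e^0=1$ for all $e$.

Let $\Psi_P(\lambda)$ be the product of the $\sigma_e^0$ along a path from the origin to $P$, with later edges on the left. By (2.2) it does not depend on the path. Put

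$$\hat\sigma_e=\Psi_{P'}^{-1}\,\sigma_e\,\Psi_P .$$

**Theorem 5.1.** *The formula $L_e=\Phi(\hat\sigma_e)$ is a bijection between the spectral data whose support avoids $\Sigma$ and the normalized edge potentials.*

*Proof.* The formula gives a potential by (2.2) and (2.3). Conversely, let $L$ be a normalized edge potential. The construction of Section 2.1 treats the four corners of a square alike. So for each square and each of its corners $P$, Theorem 3.1 gives a datum $\varphi^P$ with

$$L_e^{-1}dL_e=\varphi^P(\sigma_e^{-1}d\sigma_e)$$

on the two edges leaving $P$.

By (3.3), adjacent corners of a square satisfy $\varphi^{P'}=\varphi^P\circ\operatorname{Ad}\sigma_e^0$, so their data have the same support. Two squares that share an edge at $P$ have the same $\varphi^P$, by the last assertion of Theorem 3.1. Any two squares are joined by a chain of squares sharing edges. Hence all the data have one support, which therefore avoids $\Sigma$, and $\varphi=\varphi^P\circ\operatorname{Ad}\Psi_P$ does not depend on the corner or the square. Then $L_e^{-1}dL_e=\varphi(\hat\sigma_e^{-1}d\hat\sigma_e)$ for all $e$, so $L_e=\Phi(\hat\sigma_e)$. Uniqueness follows from Theorem 3.1. ∎

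## 6. Potentials of higher order

Now take $\mathbb Z^2$ with constant parameters $p,q$. Assume also that the base solution has different values on consecutive edges of each lattice line, as a generic solution does.

The values on the two lattice lines through a vertex $P$ are free and determine the solution. We call them the *coordinates at $P$*. A *function* is a holomorphic germ, at the base solution, in finitely many of them. A *vector field* is a possibly infinite combination of the coordinate derivations. Neither notion depends on $P$. A family indexed by vertices or edges is *local* if, for some $r$, each member depends only on the values within distance $r$ of its index.

A *potential of finite order* is a local family $L_e$ of $G$-valued functions for which (5.1) is compatible. A *gauge transformation* is $L_e\mapsto g_{P'}L_eg_P^{-1}$ with a local family $g_P$.

**Theorem 6.1.** *For every potential of finite order there is a connected Lie subgroup $H\subset G$ and a gauge in which*

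$$L_e=\bar L_e(u_e)\,Z_e,$$

*with $\bar L_e$ in $H$ and $Z_e$ in the centre $Z(H)$. Hence the image of $L$ in $H/Z(H)$ is one of the potentials of Theorem 5.1.*

We shall see in Section 6.2 that the central factor cannot be dropped. After normalization only a neighbourhood of $1\in G$ matters, so by Ado's theorem we may use matrix notation.

### 6.1 A connection

Let $\mathcal E_k$ be the set of vector fields that annihilate all edge values on or to the west of column $k$. Define $\mathcal W_k$ in the same way with east in place of west. Let $\mathcal N_l$ and $\mathcal S_l$ annihilate the values on or below, respectively on or above, row $l$. In the coordinates at $P=(k,l)$, these four sets are spanned by the derivations along the east, west, north and south half-lines. So their direct sum is the set of all vector fields.

Given a representation of $G$, a *section* is a solution $\psi$ of (5.1) whose components $\psi_P$ are vector valued functions. A field $\partial\in\mathcal E_k$ kills $L_e$ for all edges far enough to the west. So there is a unique section $\nabla_\partial\psi$ whose components far to the west are $\partial\psi_P$. Define $\nabla_\partial$ for $\mathcal W_k$, $\mathcal N_l$, $\mathcal S_l$ by using the far east, south and north. At $P=(k,l)$, extend by linearity and write

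$$(\nabla_\partial\psi)_P=\partial\psi_P+\theta_P(\partial)\psi_P .$$

For $\partial\in\mathcal E_k$ we have $\theta_P(\partial)=-(\partial T)T^{-1}$, where $T$ is the product of the $L_e$ along a straight path of fixed large length arriving at $P$ from the west. The other directions are similar. So $\theta_P$ is a local family of $\mathfrak g$-valued 1-forms. It transforms as a connection under gauge transformations. Let $F_P$ be its curvature.

On $\mathcal E_k+\mathcal N_l$, the operator $\nabla$ is plain differentiation of a component in the far south-west, so $F_P$ vanishes there. The same holds for the other adjacent pairs. Only the components on $\mathcal E_k\times\mathcal W_k$ and on $\mathcal N_l\times\mathcal S_l$ remain.

For $\partial\in\mathcal E_k$ and $\partial'\in\mathcal W_k$ we have $[\partial,\partial']\in\mathcal E_k+\mathcal W_k$. So the operator $[\nabla_\partial,\nabla_{\partial'}]-\nabla_{[\partial,\partial']}$ does not involve $l$. Therefore, along the vertical edges of column $k$,

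$$F_{P'}(\partial,\partial')=\operatorname{Ad}L_e\;F_P(\partial,\partial'). \tag{6.1}$$

**Lemma 6.2.** *A potential is gauge equivalent to an edge potential if and only if $F_P=0$ for all $P$. A gauge transformation between edge potentials consists of constants.*

*Proof.* An edge potential has $\theta=0$. This gives necessity and the last claim. Conversely, if $F=0$, then $\theta_P=g_P^{-1}dg_P$ for a local family $g_P$, and this gauge transformation makes $\theta=0$. Then $\nabla$ is plain differentiation at both ends of the edge $e$ from $(k,l)$ to $(k+1,l)$. So $L_e$ is killed by $\mathcal E_{k+1}$, $\mathcal W_k$, $\mathcal N_l$ and $\mathcal S_l$, and depends on $u_e$ only. Vertical edges are treated in the same way. ∎

### 6.2 Continued fractions

Put $t=\lambda-p$. A linear change of variables of the form $1+O(t)$ carries $Q_\lambda$ to $Q_p$. This gives $\Gamma_\lambda$ a coordinate $z$ that equals $u$ at $t=0$. Each $\sigma_e$ acts on $z$ as a fractional linear involution. For a vertical edge it is regular at $t=0$, where it exchanges $u$ and $U$. For a horizontal edge,

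$$\sigma_u(z)=a+\frac{t\,b}{z-a},\qquad a=u+O(t),\quad b|_{t=0}\neq0, \tag{6.2}$$

with $a,b$ depending on $u$ and $t$. Indeed, the involution of the conic $(1,z,z^2)$ with centre $(1,a,a^2-\delta)$ is $z\mapsto a+\delta/(z-a)$. In our case $\delta$ is a nonvanishing multiple of $Q_\lambda(X)=t\,m(u)$.

Let $u_0,u_1,\dots$ be the values on the successive edges to the east of $P$, and put

$$z_P^+=\lim_{j\to\infty}\sigma_{u_0}\sigma_{u_1}\cdots\sigma_{u_j}(\infty).$$

Since $u_j\ne u_{j+1}$, each $\sigma_{u_j}$ multiplies the difference of two series $u_{j+1}+O(t)$ by $t$ times an invertible series. So the limit exists as a formal power series $u_0+O(t)$. Its coefficient of $t^j$ depends on $u_0,\dots,u_j$ only, with nonzero derivative in $u_j$. Define $z_P^-$ in the same way from the edges to the west.

The coefficients of $z^\pm_P$ are thus coordinates on the row of $P$, and $z_P^+-z_P^-$ is invertible. For $P$ in column $k$, a field $\partial\in\mathcal E_k$ lies in $\mathcal E_{k+j}$ exactly when $\partial z_P^+=O(t^j)$.

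For every edge,

$$z^\pm_{P'}=\sigma_e(z^\pm_P). \tag{6.3}$$

For horizontal edges this is the definition. For vertical edges, let $z_j$ be the series $z^+$ at the successive vertices of a row, and put $\tilde z_j=\sigma_{v_j}(z_j)$. Then $\tilde z_j=U_j+O(t)$, and $\tilde z_j=\sigma_{U_j}(\tilde z_{j+1})$ by (2.2). So the $\tilde z_j$ are the series $z^+$ of the next row. The same argument applies to $z^-$.

Fix $N$. Put $\kappa_e=\sigma_e'(z_P^+)$ if $e$ goes up from $P$, and

$$\kappa_e=t\,\sigma_e'(z_P^+)=-(z_{P'}^+-a)^2/b$$

if $e$ goes right. Here the prime on $\sigma_e$ is the derivative in $z$. By (2.2), (6.3) and the chain rule, $\kappa$ is a potential of finite order with values in the units of $\mathbb C[t]/t^N$. This is the familiar construction of conservation laws from a Riccati equation; see [13].

We compute its curvature. The products of $\kappa_e$ that arrive at $P$ from the east, south and north are killed by $\mathcal W_k$, $\mathcal N_l$ and $\mathcal S_l$ respectively. Let $M$ be the composite of the $\sigma_e$ over at least $N$ edges arriving from the west. A fractional linear map satisfies $M'(z)=\gamma\,(M(z)-M(\infty))^2$ with $\gamma$ independent of $z$. Here $\mathcal E_k$ kills $\gamma$ and $M(\infty)$, and $M(\infty)\equiv z_P^-$ modulo $t^N$. So the connection and curvature of $\kappa$ are

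$$\theta^\kappa=-\frac{2\,dz^+}{z^+-z^-},\qquad F^\kappa=\frac{2\,dz^+\wedge dz^-}{(z^+-z^-)^2}. \tag{6.4}$$

By Lemma 6.2, the commutative potential $\kappa$ is not equivalent to an edge potential.

### 6.3 Sections that are local along a column

**Lemma 6.3.** *Let $\psi$ be a section for a potential of finite order, in a representation of finite dimension $d$. Suppose its components along one column form a local family. Then $d\psi_P+\theta_P\psi_P=0$ at every vertex, and the whole family $\psi_P$ is local.*

*Proof.* By (5.1), $\psi$ is local along each column. Fix $k$. The $d$ components of $\partial\mapsto(\nabla_\partial\psi)_P$ are 1-forms on $\mathcal E_k$. Let $\Lambda$ be their span over the meromorphic functions. It does not depend on $P$, and $\dim\Lambda\le d$.

*First, $\Lambda$ is determined by one row.* Use as a basis the differentials of the coefficients of $z^+_{(k,l)}$, and let $\Lambda_l$ be the reduced row echelon matrix of $\Lambda$. By locality, only the first $N$ differentials occur, with $N$ independent of $l$. The entries of $\Lambda_l$ depend only on values at a bounded distance from $(k,l)$.

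We can also compute $\Lambda_l$ from $\Lambda_{l'}$, with $l'$ far below $l$, by the change of variables (6.3). This uses only values on or below row $l$. Starting from far above uses only values on or above row $l$. So $\Lambda_l$ depends on row $l$ alone. After enlarging $N$, it is a meromorphic Pfaffian system on an open set of pairs $(z^+,z^-)\in(\mathbb C[t]/t^N)^2$.

*Second, this system has many symmetries.* Let $v$ be the value on the edge from $(k,0)$ to $(k,1)$. It is a coordinate independent of row 0. By (6.3), the map $(z^+,z^-)\mapsto(\sigma_vz^+,\sigma_vz^-)$ pulls $\Lambda_1$ back to $\Lambda_0$ for all $v$ near $v^0$. Differentiating in $v$ shows that $\Lambda_0$ is preserved by the vector fields of the elements $\sigma_v^{-1}\partial_v\sigma_v$, and so by the Lie algebra they generate.

By (2.3), this algebra consists of the elements of $\mathfrak L$ with no pole at $p$. These realize every jet at $p$ of a function with values in $\mathfrak{so}(Q_\lambda)$. Hence $\Lambda_0$ is preserved by every field

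$$\dot z^\pm=c_0+c_1z^\pm+c_2(z^\pm)^2,\qquad c_i\in\mathbb C[t]/t^N .$$

*Third, we use a stabilizer.* Take a point $(z_*^+,z_*^-)$ at which $\Lambda_0$ is holomorphic. The field

$$\dot z=t\,\frac{(z-z_*^+)(z-z_*^-)}{z_*^+-z_*^-}$$

vanishes there, and its linearization multiplies the variation of $z^+$ by $t$. So the variations of $z^+$ annihilated by $\Lambda_0$ at this point form an ideal of $\mathbb C[t]/t^N$. Its codimension is at most $d$, so it contains $t^d$. Hence $\nabla_\partial\psi=0$ for $\partial\in\mathcal E_{k+d}$.

Since $k$ is arbitrary and $d$ does not depend on it, $\nabla\psi$ vanishes on every $\mathcal E_k$. By symmetry it vanishes on every $\mathcal W_k$. It vanishes on $\mathcal N_l$ and $\mathcal S_l$ because these kill the components of $\psi$ far down, respectively far up, the given column. So $d\psi_P=-\theta_P\psi_P$ for all $P$. Only the differentials of coordinates near $P$ occur in $\theta_P$, so $\psi$ is local. ∎

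### 6.4 Proof of Theorem 6.1

Among the normalized potentials equivalent to $L$, choose one with values in a connected Lie subgroup $H$ of least dimension. Let $\mathfrak h$ be its Lie algebra.

*Step 1: a section $a$ of the adjoint representation that is local along a column is central.* By Lemma 6.3, $a$ is local and parallel. Let $g_P$ be the parallel transport of $\theta_P$ to the base solution along a straight segment in the coordinates at $P$. This is a local $H$-valued family, equal to 1 at the base solution, and it makes every $a_P$ constant. Since $L$ is normalized, the constants are all equal. The new $L_e$ centralize their common value. By minimality of $H$, this value is central.

*Step 2: the curvature is a section.* For $\partial\in\mathcal E_k$, $\partial'\in\mathcal W_k$ and $P$ in column $k$, put

$$f=\partial z_P^+,\qquad g=\frac{\partial'z_P^-}{(z_P^+-z_P^-)^2}.$$

By locality there is an $N$ such that $F_P(\partial,\partial')$ depends only on $f$ and $g$ modulo $t^N$. Write it as $\mathsf F_P(f,g)$. Thus $\mathsf F_P$ is a function with values in the $\mathbb C$-bilinear maps $(\mathbb C[t]/t^N)^2\to\mathfrak h$.

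Along an upward edge, (6.3) changes $f$ to $\kappa_ef$ and $g$ to $\kappa_e^{-1}g$. For the second rule we use $(\sigma z^+-\sigma z^-)^2=\sigma'(z^+)\sigma'(z^-)(z^+-z^-)^2$. So (6.1) reads

$$\mathsf F_{P'}(f,g)=\operatorname{Ad}L_e\;\mathsf F_P(\kappa_e^{-1}f,\kappa_eg). \tag{6.5}$$

Hence the $\mathsf F_P$ are the components, along column $k$, of a section for the product potential $(L,\kappa)$. They form a local family. By Lemma 6.3 this section is parallel, so the curvature of $(L,\kappa)$ annihilates it. By (6.4), $F^\kappa(\partial,\partial')=2fg$, and we obtain

$$[\mathsf F(f,g),\mathsf F(f_1,g_1)]=2\,\mathsf F(fgf_1,g_1)-2\,\mathsf F(f_1,fgg_1). \tag{6.6}$$

*Step 3: the curvature is central.* Put $\Delta_{ij}=\mathsf F(t^{i+1},t^j)-\mathsf F(t^i,t^{j+1})$, and let $i+j=\nu$. Formula (6.6) gives

$$[\mathsf F(t,1),\mathsf F(t^i,t^j)]=2\Delta_{ij},\qquad [\mathsf F(t^i,t^j),\mathsf F(t,1)]=2\sum_{r=1}^{\nu}\Delta_{r,\nu-r}.$$

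The two brackets are opposite. So all $\Delta_{ij}$ with $i+j=\nu$ have one value $\Delta$, and $(1+\nu)\Delta=0$. Hence $\mathsf F(f,g)=\mathsf F(fg,1)$.

Now $\kappa$ drops out of (6.5). Each $\mathsf F(t^j,1)$ therefore gives an adjoint section that is local along a column, and it is central by Step 1. Exchanging rows with columns and $p$ with $q$ shows that the component of $F$ on $\mathcal N_l\times\mathcal S_l$ is central too.

The image of $L$ in $H/Z(H)$ thus has zero curvature. By Lemma 6.2 a gauge transformation makes it an edge potential. Lifting this transformation to $H$ completes the proof. ∎

## 7. Idolons

In [1] the vertex models obtained from potentials are called idolons. We list the potentials behind three classes of them.

Let $t$ be a local coordinate at $\mu$. The *fibre* $\mathfrak l_\mu/t\mathfrak l_\mu$ is $\mathbb C^3$ with bracket $Q_\mu(a\times b)$. It is $\mathfrak{sl}_2$ if $\Gamma_\mu$ is smooth, the algebra of plane motions if $\Gamma_\mu$ is a pair of lines, and the Heisenberg algebra if $\Gamma_\mu$ is a double line.

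### 7.1 Scalar potentials

We have $[\mathfrak l_\mu,\mathfrak l_\mu]=Q_\lambda\mathfrak l_\mu$, with $Q_\lambda/\lambda$ in place of $Q_\lambda$ at $\mu=\infty$. Its codimension is the multiplicity of $\mu$ as a root of $\det Q_\lambda$, viewed as a binary cubic. So for $G=\mathbb C$, Theorem 5.1 gives a space of dimension three. The three potentials of [1] correspond to the three singular conics of the pencil, counted with multiplicity.

### 7.2 Fractional linear potentials

**Corollary 7.1.** *Let a normalized edge potential in $PGL_2$ have non-commuting values. Then, up to conjugation, $L_e$ is the action of $\hat\sigma_e(\mu)$ either on a smooth conic $\Gamma_\mu$ with $\mu\notin\Sigma$, or on one line of a line pair $\Gamma_\mu$. For $F_I,\dots,F_V$ there are $6,4,2,2,0$ potentials of the second kind.*

*Proof.* The image of $\varphi$ is $\mathfrak{sl}_2$ or a Borel subalgebra $\mathfrak b$. Neither is a sum of two nonzero commuting ideals, so the support is one point $\mu$. If the image is $\mathfrak{sl}_2$, the nilpotent ideal $\varphi(t\mathfrak l_\mu)$ vanishes. Then $\varphi$ is an isomorphism from the fibre, and $\Gamma_\mu$ is smooth.

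Suppose the image is $\mathfrak b$. For a smooth conic $\mathfrak l_\mu$ is perfect, and for a double line its jet quotients are nilpotent. So $\Gamma_\mu$ is a line pair. Diagonalize the adjoint action of a germ that is semisimple and nonzero in the fibre. This gives a basis $h,e_\pm$ over the ring $\mathcal O$ of germs, with

$$[h,e_\pm]=\pm e_\pm,\qquad [e_+,e_-]\in t\mathcal Oh.$$

The ideal $t\mathcal Oh+\mathcal Oe_++\mathcal Oe_-$ has nilpotent image, which therefore lies in the line $[\mathfrak b,\mathfrak b]$. So $\varphi(h)\notin[\mathfrak b,\mathfrak b]$. As $\varphi(t\mathcal Oh)$ commutes with $\varphi(h)$, it vanishes, and then so does $\varphi(t\mathcal Oe_\pm)$. Exactly one of $\varphi(e_\pm)$ is nonzero, because their eigenvalues are opposite.

The two resulting quotients of the fibre are its actions on the two lines. All automorphisms of $\mathfrak{sl}_2$ and of $\mathfrak b$ are inner, so in each case the kernel fixes $\varphi$ up to conjugation. Finally, the pencils of Table 1 contain $3,2,1,1,0$ line pairs. ∎

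For $F_V$, then, (1.2) is the complete list. For $F_{IV}$ the two extra potentials can be written, before normalization, as

$$\psi_{P'}+u_e\,\psi_P=u_e^2+p_eu_e .$$

Here $P$ is always the even end of $e$ for one of them, and always the odd end for the other.

### 7.3 Lax pairs

For a smooth conic $\Gamma_\mu$, let $\ell_e(\mu)\in SL_2$ be the lift, near the identity, of the action of $\hat\sigma_e(\mu)$ on $\Gamma_\mu$. This is the standard $2\times2$ Lax pair in normalized form.

**Corollary 7.2.** *In the setting of Section 6, let $L$ be a $GL_d$-valued potential of finite order that is not gauge equivalent to a block triangular one. Then $L$ is gauge equivalent to*

$$\chi_e\cdot\operatorname{Sym}^{k_1}\ell_e(\mu_1)\otimes\dots\otimes\operatorname{Sym}^{k_r}\ell_e(\mu_r).$$

*Here $\chi$ is a scalar potential of finite order, $k_j\geq1$, and the $\mu_j\neq p,q$ are distinct points with smooth conics. The set of pairs $(\mu_j,k_j)$ is determined by $L$.*

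*Proof.* Take $H$ minimal, as in Section 6.4. Then $\mathfrak h$ acts irreducibly. So it is the sum of a semisimple algebra and a centre $\mathfrak z$ of scalar matrices. By Theorems 6.1 and 5.1, $L$ is given modulo scalars by a spectral datum in $\mathfrak h/\mathfrak z$. By minimality the datum is onto.

Each $\varphi_\mu(\mathfrak l_\mu)$ is then a semisimple ideal. If it is nonzero, $\varphi_\mu$ kills $t\mathfrak l_\mu$ and identifies it with the fibre, which must be $\mathfrak{sl}_2$. So $\mathfrak h/\mathfrak z$ is a direct sum of such fibres. Its irreducible representations are the tensor products of symmetric powers, which gives the formula. Uniqueness follows from the last claim of Lemma 6.2 and from Theorem 5.1, both applied in $PGL_d$. ∎

## 8. Bäcklund transformations and perspectives

Suppose a quad equation for $x$ is an idolon of one of the bond systems, as $H1$ is with $u=x_1+x$ and $v=x_2+x$. Sections 7.1 and 7.2 list all compatible transformations

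$$y_i=\frac{a^iy+b^i}{c^iy+d^i}$$

whose coefficients depend on $(x,x_i)$ through the bond variable. This settles the closing problem of [1] within that class, and Theorem 5.1 does the same for every Lie group of transformations. Coefficients that depend on $x$ and $x_i$ separately are not covered.

Two further questions are left open here. First, Theorem 6.1 does not classify the central factor. In particular, we have not proved that the edge potential in $H/Z(H)$ always lifts to an edge potential in $H$. Second, Theorem 5.1 allows variable parameters, but the proof of Lemma 6.3 uses the fact that all edges of a row carry the same one. Potentials of higher order for variable parameters need a different argument.
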